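\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.05in]{geometry}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ques}[Thm]{Question}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\lam}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\e}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\mB}{\mathcal B}
\newcommand{\mE}{\mathcal E}
\newcommand{\mH}{\mathcal H}
\newcommand{\mK}{\mathcal K}
\newcommand{\mN}{\mathcal N}
\newcommand{\mW}{\mathcal W}
\newcommand{\hs}{h_{\rm sh}}
\newcommand{\ms}{\mu_{\rm sh}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Meissner states at small penetration length]{Meissner States at Small Penetration Length:\\ Uniform Convergence and the Superheating Field}
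\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ginzburg-Landau system, Meissner state, superheating field, boundary layer, Liouville theorem}
\subjclass[2020]{82D55, 35B25, 35B35, 35B53, 35Q56}

\begin{abstract}
We study Meissner states of a smooth superconducting body in $\R^3$ with small penetration length $\lam$, both for the boundary value problem and for the full system coupled to the exterior field. For every Ginzburg-Landau parameter $\ka\in(0,\infty]$ we construct stable Meissner solutions whenever the largest surface field is below the superheating field $\hs(\ka)$ of a half-space, and we show that their limiting spectral gap closes at this value. We prove that $\hs(\ka)>\sqrt{5/18}$ for all finite $\ka$. For fields below $\sqrt{5/18}$ one range of $\lam$ serves for all $\ka\geq\ka_0$, where $\ka_0>0$ is arbitrary, and the solutions converge uniformly as $\ka\to\infty$ at the exact rate $\ka^{-1}$, with constants independent of $\lam$. For each sufficiently large $\ka$ we determine the limit of the superheating field of the body as $\lam\to0$, and we prove Christiansen's two-term expansion of $\hs(\ka)$.
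\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problems and motivations}

\subsubsection{Mathematical model of Meissner states}
In a moderate magnetic field a superconductor has no vortices and carries a screening current near its surface. Once the phase is gauged away, Ginzburg-Landau theory describes this state by the modulus $f$ of the order parameter and a magnetic potential $A$. In a sample $\Om\subset\R^3$ with outer normal $\nu$ they satisfy
\begin{equation}\label{sys}
\left\{\begin{aligned}
-&\e^2\lam^2\Delta f=(1-f^2-|A|^2)f,\qquad \lam^2\curl^2A+f^2A=0&&\text{in }\Om,\\
&\e\,\p_\nu f=0&&\text{on }\p\Om .
\end{aligned}\right.
\end{equation}
Here $\lam$ is the penetration length, $\ka=1/\e$ is the Ginzburg-Landau parameter, and $H=\lam\curl A$ is the magnetic field. We allow $\ka=\infty$, in which case $f^2=1-|A|^2$. The system is closed either by a boundary condition,
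\begin{equation}\tag{$M_0$}
\lam(\curl A)_T=\mu\mB\quad\text{on }\p\Om,
\end{equation}
or by coupling to an applied field $\mu\mH^e$ through the exterior $\Om^c=\R^3\setminus\overline\Om$:
\begin{equation}\tag{$M_1$}
\begin{gathered}
\curl^2A=0\ \text{ in }\Om^c,\qquad [A_T]=[(\curl A)_T]=0\ \text{ on }\p\Om,\\
\lam\curl A-\mu\mH^e\to0\ \text{ as }|x|\to\infty .
\end{gathered}
\end{equation}
The subscript $T$ denotes the tangential part, brackets denote jumps, and $\mu\geq0$ is the intensity. A \emph{Meissner solution} is one with $f>0$ on $\overline\Om$ and vanishing inner normal trace $\nu\cdot A$. For $(M_1)$ we let $\mB$ be the surface field of the ideal diamagnet, defined in Section \ref{ssweak}. In both cases we write
$$M=\max_{\p\Om}|\mB|,\qquad h_*=\sqrt{5/18}.$$

\subsubsection{The limits $\ka\to\infty$ and $\lam\to0$}
Bonnet, Chapman and Monneau \cite{BCM} proved convergence of Meissner solutions as $\ka\to\infty$ in two dimensions. The three-dimensional problem $(M_0)$ with $\ka=\infty$ was studied in \cite{Mon,BaP,LiP,X}. In particular, Bates and Pan \cite{BaP} showed that the largest intensity for which $|A|^2$ stays below $1/3$ tends to $h_*/M$ as $\lam\to0$.

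Our starting point is the main theorem of Pan \cite[Theorem 4.9]{P}. It concerns $(M_0)$ in a simply-connected domain without holes. If $\mu M<h_*$, $\lam$ is small, and $\ka$ exceeds a number which depends on $\lam$, then there is a Meissner solution, and it converges uniformly as $\ka\to\infty$ with $\lam$ fixed. Rates are given in Sobolev norms, but not in the uniform norm. For $(M_1)$, existence is reduced in \cite[Theorems 6.7 and 7.5]{P} to a nonlinear equation on $\p\Om$, which is not solved there.

For fixed $\lam$ and large $\ka$, vortexless local minimizers were constructed by Serfaty \cite{S} in the plane, and by Rom\'an \cite{R1,R2} in $\R^3$. In our units the three-dimensional results cover $\mu=o(\ka^{-2/3})$. The limit $\lam\to0$ of the linear London equation is analyzed in \cite{ERW}.

A given material has a fixed $\ka$, while $\lam$ is very small compared with the sample. This regime is not covered by \cite{P}, and it leads to two questions.

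\begin{Ques}\label{Q1}
For which $\ka$ and $\mu$ do $(M_0)$ and $(M_1)$ have stable Meissner solutions for all small $\lam$? Is the convergence as $\ka\to\infty$ uniform in $\lam$, and what is its rate?
\end{Ques}

\begin{Ques}\label{Q2}
For fixed $\ka$, what is the limit as $\lam\to0$ of the superheating field, at which the stable Meissner branch ends?
\end{Ques}

The physical literature answers Question \ref{Q2} for a half-space by a linear stability analysis \cite{Ga,Kr,Chr,C,TCS}. We denote the resulting threshold by $\hs(\ka)$; see Definition \ref{Dhsh}. The value $\hs(\infty)=h_*$ goes back to Galaiko \cite{Ga} and Kramer \cite{Kr}. The correction of order $\ka^{-1/2}$ was computed formally by Christiansen \cite{Chr}; see also \cite[Appendix B]{TCS}. For rigorous work on the one-dimensional equations at small $\ka$ see \cite{BH}.

\subsection{Mathematical challenges}
There are two boundary layers, of widths $\lam$ and $\lam/\ka$, and we assume no relation between $\lam$ and $\ka$. The energy controls neither $\dv A$ nor, uniformly in $\ka$, $\nabla f$. We therefore work with many tangential derivatives and only one normal derivative, as is customary in boundary layer theory. The exterior field enters through a nonnegative nonlocal term.

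The upper bound in Question \ref{Q2} has a different difficulty. When the one-dimensional layer becomes unstable, the branch might continue through stable states which oscillate along the surface. We exclude this for large $\ka$ by a Liouville theorem.

\subsection{Outlines}
Section 2 contains the weak formulation and the linear estimates. Section 3 treats the half-space. There we prove that $\hs(\ka)>h_*$ for every finite $\ka$, and that
\begin{equation}\label{expansion}
\hs(\ka)=h_*+c_*\ka^{-1/2}+o(\ka^{-1/2}),\qquad c_*=\frac29\Big(\frac{128\,z_0^3}{15}\Big)^{1/4}\approx0.385,
\end{equation}
as $\ka\to\infty$, where $-z_0$ is the largest zero of ${\rm Ai}'$.

The main results are in Sections 4 and 5. Each holds for both $(M_0)$ and $(M_1)$.
\begin{itemize}
\item Theorem \ref{Texist} gives a strictly stable Meissner solution for \emph{every} $\ka\in(0,\infty]$ and $\mu M<\hs(\ka)$, when $\lam$ is small. No solvability condition is needed.
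\item Theorem \ref{Trate} shows that for $0<\mu M<h_*$ the range of $\lam$ is independent of $\ka\geq\ka_0$, and that for large $\ka$
$$c\,\ka^{-1}\leq\|(f_\ka,A_\ka)-(f_\infty,A_\infty)\|_{L^\infty(\Om)}\leq C\ka^{-1},$$
with $c,C>0$ independent of $\lam$. For $(M_1)$ this answers \cite[Question 1.1]{P} in this range of fields, with the applied field held fixed.
\item Theorem \ref{Tsh} shows that for every $\ka$ the limiting spectral gap closes at $\mu=\hs(\ka)/M$. For every sufficiently large finite $\ka$, the superheating field of the body converges to $\hs(\ka)/M$ as $\lam\to0$.
\end{itemize}
For the remaining values of $\ka$ we do not prove that the stable branch ends there; see Remark \ref{Ropen}. We also take the boundary and the data smooth, whereas \cite{P} works with a $C^{3+\alpha}$ boundary and $C^{2+\alpha}$ data. On the other hand, $(M_0)$ requires no assumption on the topology of $\Om$.

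\section{Preliminaries}

\subsection{Assumptions and weak solutions}\label{ssweak}
Throughout, $\Om$ is a bounded domain with $C^\infty$ boundary, $0<\lam\leq1$, and $\theta\in\{0,1\}$ labels the problem $(M_\theta)$. We assume the following.
\begin{itemize}
\item[$(B_0)$] If $\theta=0$, then $\mB\not\equiv0$ is a smooth tangential field with $\nu\cdot\curl\mB=0$.
\item[$(B_1)$] If $\theta=1$, then $\Om$ is simply-connected and has no holes, and $\mH^e\not\equiv0$ is curl-free and divergence-free in $\R^3$. We put $\mB=\mH^0|_{\p\Om}$, where $\mH^0=\mH^e+\nabla\phi$, $\phi$ is harmonic in $\Om^c$ and decays at infinity, and $\nu\cdot\mH^0=0$ on $\p\Om$.
\end{itemize}
In the second case $\mB$ also has the properties in $(B_0)$; it is nonzero by unique continuation. We set $J=\mu\mB\times\nu$.

Let $N(x,y)$ be the Neumann function of $\Om^c$. Thus $\psi=-\int_{\p\Om}N(\cdot,y)\gamma(y)\,dS_y$ is the decaying harmonic function with $\p_\nu\psi=\gamma$. Put $S\gamma=-\psi|_{\p\Om}$, so that $\langle S\gamma,\gamma\rangle=\int_{\Om^c}|\nabla\psi|^2$. We use two standard facts: $|\nabla_x\nabla_yN|\leq C|x-y|^{-3}$, and $S$ is a self-adjoint classical pseudodifferential operator with principal symbol $|\xi|^{-1}$ (cf.\ \cite[Chapter 7]{T}).

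For a solution of $(M_1)$ the exterior field is $H=\mu\mH^0+\nabla\psi$, with $\gamma=\nu\cdot H$. So both problems reduce to \eqref{sys} with
\begin{equation}\label{bc}
H_T=\mu\mB-\theta\,\nabla_TS(\nu\cdot H)\quad\text{on }\p\Om .
\end{equation}
Conversely, given a solution of \eqref{sys} and \eqref{bc} with $\theta=1$, extend $H$ by $\mu\mH^0+\nabla\psi$. The extension is divergence-free in $\R^3$, so it equals $\lam\curl\tilde A$ for some $\tilde A$. In the simply-connected domain $\Om$ the field $\tilde A-A$ is a gradient. Subtracting an extension of this gradient from $\tilde A$ gives a solution of $(M_1)$.

Define $\mN(B,D)=\langle S(\nu\cdot\curl B),\nu\cdot\curl D\rangle$. Since curls are divergence-free,
\begin{equation}\label{Nbound}
0\leq\mN(B,B)\leq C\|\nu\cdot\curl B\|_{H^{-1/2}(\p\Om)}^2\leq C\|\curl B\|^2_{L^2(\Om)} .
\end{equation}
The form $\mN$ comes from a self-adjoint operator of order one acting on tangential traces, with kernel $O(|x-y|^{-3})$. Symmetrizing the kernel gives, for a scalar function $\eta$,
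\begin{equation}\label{comm}
|\mN(\eta B,\eta B)-\mN(B,\eta^2B)|\leq C\iint_{\p\Om\times\p\Om}\frac{(\eta(x)-\eta(y))^2}{|x-y|^3}|B(x)||B(y)| .
\end{equation}
The constant here is unchanged under dilation of $\Om$.

Let $\mE$ be the space of pairs $u=(g,B)$ for which
$$\|u\|_\mE=\|u\|_{L^2}+\|\e\lam\nabla g\|_{L^2}+\|\lam\curl B\|_{L^2}<\infty .$$
Write $U=(f,A)$ and $\Phi(U)=((f^2+|A|^2-1)f,\,f^2A)$. We have
\begin{gather*}
\int_\Om(H\cdot\curl D-D\cdot\curl H)=\int_{\p\Om}(H\times\nu)\cdot D,\\
\int_{\p\Om}(\nabla_T\phi\times\nu)\cdot D=\int_{\p\Om}\phi\,\nu\cdot\curl D .
\end{gather*}
Hence the weak form of \eqref{sys}, \eqref{bc} is that, for all $v=(\zeta,D)\in\mE$,
\begin{equation}\label{weak}
\int_\Om\big\{\e^2\lam^2\nabla f\cdot\nabla\zeta+\lam^2\curl A\cdot\curl D+\Phi(U)\cdot v\big\}+\theta\lam^2\mN(A,D)=\lam\int_{\p\Om}J\cdot D .
\end{equation}
By a solution we mean $U\in\mE\cap C(\overline\Om)$ with $f>0$ on $\overline\Om$ satisfying \eqref{weak}. Taking gradients for $D$ gives $\dv(f^2A)=0$ and $\nu\cdot A=0$, so $U$ is a Meissner solution. If $\e>0$, the usual bootstrap for $f$, $H$ and $A$ shows that $U$ is smooth on $\overline\Om$.

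For a symmetric $4\times4$ matrix field $V$ put
$$Q_V(u,v)=\int_\Om\big\{\e^2\lam^2\nabla g\cdot\nabla\zeta+\lam^2\curl B\cdot\curl D+Vu\cdot v\big\}+\theta\lam^2\mN(B,D).$$
The second variation of the energy at $U$ corresponds to $V_U=\Phi'(U)$, where
\begin{equation}\label{V}
\begin{aligned}
V_Uu\cdot u&=(3f^2+|A|^2-1)g^2+4fgA\cdot B+f^2|B|^2\\
&=|fB+2gA|^2+3(f^2-|A|^2-\tfrac13)g^2 .
\end{aligned}
\end{equation}

\begin{Def}
The spectral gap of $U$ is $\Lambda(U)=\inf\{Q_{V_U}(u,u):u\in\mE,\ \|u\|_{L^2}=1\}$. A solution is stable if $\Lambda(U)\geq0$, and strictly stable if $\Lambda(U)>0$.
\end{Def}

If $U$ and $U+u$ solve the same problem, then
\begin{equation}\label{diff}
Q_{\overline V}(u,\cdot)=0,\qquad \overline V=\int_0^1V_{U+\tau u}\,d\tau .
\end{equation}
So a strictly stable solution is isolated in $L^\infty$, with a radius which depends only on $\Lambda(U)$ and $\|U\|_{L^\infty}$. Also, as in \cite{BCM,P}, at most one solution takes its values in the convex set
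$$\mK=\{(f,A)\in\R^4:\ f>0,\ f^2-|A|^2>1/3\},$$
because \eqref{V} is positive definite on $\mK$.

\subsection{Spaces of vector fields}
Let $d$ be the distance to $\p\Om$. Fix $d_0>0$ so that $d$ and the nearest boundary point $y$ are smooth coordinates on $\{d\leq4d_0\}$. Put $n=\nabla d$ and $t=d/\lam$. Let $\chi(d)$ equal $1$ near $d=0$ and be supported in $[0,d_0)$. Let $\chi_1(d)$ equal $1$ for $d\leq2d_0$ and be supported in $[0,3d_0)$. Both take values in $[0,1]$.

We fix finitely many smooth vector fields $Z_j$, of two kinds. Those of the first kind span the tangent bundle of $\p\Om$; they are extended independently of $d$ in the coordinates $(y,d)$ for $d\leq3d_0$, and then cut off. Those of the second kind vanish for $d\leq d_0$ and span $\R^3$ for $d\geq2d_0$. Writing $Z^I$ for products of these fields, define
$$\|v\|_{Y^m}=\lam^{-1/2}\sum_{|I|\leq m}\|Z^Iv\|_{L^2(\Om)},\qquad \|v\|_{X^m}=\|v\|_{Y^m}+\|\lam\nabla v\|_{Y^m}.$$
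Clearly $\lam\|v\|_{Y^{m+1}}\leq C\|v\|_{X^m}$. In the collar we write $v=v_T+v_nn$ for a vector field. From now on constants are independent of $\lam$.

\begin{Lem}\label{Lspaces}
{\rm(i)} $X^2\subset C(\overline\Om)$, and for $|I|\leq m$,
$$\|v\|_{L^\infty}^2\leq C\|v\|_{Y^2}\|v\|_{X^2},\qquad \sup_{d<3d_0}\|Z^Iv(\cdot,d)\|^2_{L^2(\p\Om)}\leq C\|v\|_{Y^m}\|v\|_{X^m}.$$

{\rm(ii)} If $m\geq3$, then $\|vw\|_{X^m}\leq C\|v\|_{X^m}\|w\|_{X^m}$. If $v\geq c>0$ and $v-1$ is bounded in $X^m$, then so is $v^{-1}-1$.

{\rm(iii)} Put $[v]_m=\|v\|_{Y^m}+\lam\|v\|_{Y^{m+1}}$. Then $\|(1-\chi_1)v\|_{X^m}\leq C[v]_m$. For vector fields,
$$\|\chi_1v_T\|_{X^m}\leq C([v]_m+\|\lam\curl v\|_{Y^m}),\qquad \|\chi_1v_n\|_{X^m}\leq C([v]_m+\|\lam\dv v\|_{Y^m}).$$
\end{Lem}

\begin{proof}
In the collar $\lam^{-1}dx$ is comparable to $dt\,dS_y$. There we use $H^2(\p\Om)\subset C(\p\Om)$ and the inequality $\sup_t|v|^2\leq C\|v\|_{L^2_t}\|v\|_{H^1_t}$ for functions with values in a Hilbert space. On $\{d>2d_0\}$ we use the embedding $H^2\subset C$. This proves (i). It also gives
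$$\|vw\|_{Y^0}\leq C\min\{\|v\|_{X^2}\|w\|_{Y^0},\ \|v\|_{X^0}\|w\|_{Y^2}\}.$$
When $m\geq3$, at most one factor in a Leibniz expansion carries more than $m-2$ of the fields $Z_j$, and then the others carry at most one in total. This yields (ii). Finally, in the collar,
\begin{equation}\label{normal}
\p_nv_T=(\curl v)\times n+\cdots,\qquad \p_nv_n=\dv v+\cdots,
\end{equation}
where the dots are linear combinations of $v$ and the $Z_jv$ with fixed smooth coefficients. This gives (iii).
\end{proof}

\subsection{Estimates for the linear system}

\begin{Lem}\label{Ltang}
Let $\e\leq C_0$. Suppose that $Z^IV$ is continuous and bounded by $C_0$ for $|I|\leq m$, and that $Q_V(u,u)\geq C_0^{-1}\|u\|_{L^2}^2$ on $\mE$. Then the problem
$$Q_V(u,v)=\ell(v):=\int_\Om\{F\cdot v+G\cdot\e\lam\nabla\zeta+R\cdot\lam\curl D\},\qquad v=(\zeta,D)\in\mE,$$
has a unique solution $u=(g,B)\in\mE$, and
$$\|u\|_{Y^m}+\|\e\lam\nabla g\|_{Y^m}+\|\lam\curl B\|_{Y^m}\leq C\|(F,G,R)\|_{Y^m}.$$
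The same holds for the scalar form $\int_\Om(\e^2\lam^2|\nabla g|^2+Vg^2)$ on $H^1_0(\Om)$ when $\e>0$. The constant depends only on $\Om$, $m$ and $C_0$.
\end{Lem}

\begin{proof}
As $V$ is bounded, $Q_V(u,u)\geq c\|u\|_\mE^2$. This settles $m=0$.

Regard $B$ as a one-form and let $\mathcal L_j$ be the Lie derivative along $Z_j$. The flow of $Z_j$ preserves $\Om$, and pull-back commutes with the exterior derivative. Moreover $\nu\cdot\curl B\,dS$ is the restriction of $dB$ to $\p\Om$. So pulling back the equation only changes the metric, $V$ and the data, and conjugates $S$ by a diffeomorphism of $\p\Om$. Difference quotients along the flows give, by induction on $|I|$,
$$Q_V(\mathcal L^Iu,v)=\ell^I(v)-\sum_{|I'|<|I|}Q^{I,I'}(\mathcal L^{I'}u,v).$$
Here $\ell^I$ has the form of $\ell$ and involves at most $|I|$ derivatives $Z_j$ of the data. Each $Q^{I,I'}$ has the form of $Q_V$, with fixed smooth matrices in the gradient and curl terms, a bounded potential, and a fixed operator of order $-1$ in place of $S$. By the trace inequality in \eqref{Nbound}, these forms are bounded on $\mE$ uniformly in $\lam$ and $\e$. Hence $\lam^{-1/2}\|\mathcal L^Iu\|_\mE\leq C\|(F,G,R)\|_{Y^m}$.

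Passing from $\mathcal L^I$ to $Z^I$ in $u$, $\nabla g$ and $\curl B$ produces only terms of lower order in the same quantities. The flows also preserve $H^1_0(\Om)$, which gives the scalar case.
\end{proof}

\section{The Half-Space Problem: Profiles and Stability}

\subsection{Basic properties of profiles}
A \emph{profile} with parameters $(\e,J)\in[0,\infty)\times\R^3$ is a solution $P=(p,\ba)$ on $t\geq0$ of
\begin{equation}\label{ode}
\e^2p''=(p^2+|\ba|^2-1)p,\qquad \ba''=p^2\ba,\qquad \e p'(0)=0,\qquad \ba'(0)=-J,
\end{equation}
with $p>0$ and $P-(1,0)\in H^1$. The components of $\ba$ orthogonal to $J$ vanish, so $\ba=aJ/h$, where $h=|J|$. We also write $P=(p,a)$ and $\beta=3p^2+a^2-1$. There is a first integral
\begin{equation}\label{first}
\e^2p'^2+a'^2=p^2a^2+\tfrac12(1-p^2)^2 .
\end{equation}
For $\e=0$ it gives a unique profile for each $h<1/\sqrt2$, with $p^2=1-a^2$ and $a(0)^2=1-\sqrt{1-2h^2}$. At $h=h_*$ we have $a(0)^2=1/3$.

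\begin{Lem}\label{Lprofile}
Every profile with $h>0$ satisfies $p\leq1$, $p'\geq0$, $p(0)a\leq-a'\leq a$, $a>0$ and $h\leq2+3\e$. It converges exponentially to $(1,0)$, with constants that depend only on a lower bound for $p(0)$ and an upper bound for $\e$. If $h<h_*$, or if $h=h_*$ and $\e>0$, then $P(t)\in\mK$ for all $t\geq0$.
\end{Lem}

\begin{proof}
The maximum principle gives $p\leq1$. Since $(aa')'=a'^2+p^2a^2$, we have $a>0>a'$. The ratio $r=-a'/a$ solves $r'=r^2-p^2$ and stays positive and finite, so $\inf p\leq r\leq1$. For $\e>0$, the function $\varphi=p'/p$ vanishes at $0$ and at infinity, and
$$\e^2(\varphi''+2\varphi\varphi')=2p^2\varphi+2aa'.$$
So $\varphi$ has no negative minimum, and $p'\geq0$. Moreover $\varphi'(0)>0$, since otherwise $\varphi''(0)<0$. Therefore $p(0)^2+a(0)^2>1$. The decay of $a$ follows from $r\geq p(0)$. That of $1-p$ follows by comparison in $-\e^2(1-p)''+p(1+p)(1-p)=pa^2$.

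If $a(0)\leq2$, then $h\leq2$. Otherwise let $a(t_0)=2$. On $[0,t_0]$ we have $a''=p^2a\leq p(a^2-1)\leq\e^2p''$. By \eqref{first}, $h\leq2+\e^2p'(t_0)\leq2+3\e$.

For $\e=0$ the last assertion follows from the explicit formula. Let $\e>0$, $h\leq h_*$ and $\rho_0=p(0)^2$. Then
$$h^2=\rho_0a(0)^2+\tfrac12(1-\rho_0)^2>\tfrac12(1-\rho_0^2),$$
so $\rho_0>2/3$. If $a(0)^2\geq\rho_0-1/3$, it would follow that $h^2\geq\rho_0^2-\frac13\rho_0+\frac12(1-\rho_0)^2>5/18$. Thus $P(0)\in\mK$, and monotonicity does the rest.
\end{proof}

For $k\geq0$ and real functions $g,b,b_3$, define
\begin{equation}\label{qk}
q_k(g,b,b_3)=\int_0^\infty\big\{\e^2(g'^2+k^2g^2)+\beta g^2+4pagb+p^2(b^2+b_3^2)+(b'-kb_3)^2\big\}dt .
\end{equation}
This is the second variation at tangential wave number $k$ \cite{Kr,TCS}. Let $\sigma(P)$ be the infimum of $q_k$ over $k>0$ and $g,b,b_3\in C_c^\infty([0,\infty))$ with $\int(g^2+b^2+b_3^2)=1$. Taking $g=b=0$ and $k\to0$ shows that
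\begin{equation}\label{sigp}
\sigma(P)\leq p(0)^2\leq1 .
\end{equation}
We call $P$ \emph{regular} if $q_0(g,b,0)\geq c\int(g^2+b^2)$ for some $c>0$. This holds whenever $\sigma(P)>0$.

\begin{Lem}\label{Lcont}
Let $P^0$ be a regular profile with parameters $(\e_0,J_0)$. There are $\gamma,\delta>0$ such that, for $(\e,J)$ near $(\e_0,J_0)$, there is exactly one profile $P_{\e,J}$ with $\|P_{\e,J}-P^0\|_{L^\infty}\leq\delta$. It is regular. In the space $\mW=\{v:e^{\gamma t}v\in H^1\}$, the function $P_{\e,J}-(1,0)$ is continuous in $(\e,J)$ and smooth in $J$, with each $J$-derivative bounded uniformly in $\e$. If $\e_0=0$, then $\|P_{\e,J}-P_{0,J}\|_{L^\infty}\leq C\e$.
\end{Lem}

\begin{proof}
Let $L_\e$ be the linearization of \eqref{ode} at $P^0$, with parameter $\e$ and homogeneous boundary conditions. Its form is $q_0$ plus the forms $\int(b'^2+p^2b^2)$ of the transverse components. So it is coercive for $\e$ near $\e_0$, and remains so after an $L^\infty$-small change of the potential. Uniqueness follows as in \eqref{diff}.

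Let $L_\e(g,\mathbf b)=F$. For small $\gamma$, the weighted energy estimate bounds $e^{\gamma t}(g,\e g',\mathbf b,\mathbf b')$ in $L^2$ by $\|e^{\gamma t}F\|_{L^2}$. If $\e_0=0$, then $\beta=2p^2$ is bounded below, and for $\e>0$ the function $w=g'$ satisfies
$$-\e^2w''+\beta w=(F_1-2p\,\ba\cdot\mathbf b)'-\beta'g,\qquad w(0)=0 .$$
For $\e=0$ the same identity holds without the boundary condition. Testing with $e^{2\gamma t}w$ bounds $g'$. In all cases $L_\e^{-1}$ is therefore uniformly bounded on $\mW$. The implicit function theorem gives the lemma for $\e_0>0$, and gives the family $P_{0,J}$ for $\e_0=0$.

For small $\e>0$, linearize at $P_{0,J}=(p_0,\ba_0)$ and start from $(p_0+\e p_0'(0)e^{-t/\e},\ba_0)$. This pair satisfies the boundary conditions. Its residual is $O(\e^{1/2})$ in $\mW$ and $O(\e^{3/2})$ in $L^2$. The contraction principle gives a correction which is $O(\e^{1/2})$ in $\mW$, and the energy estimate shows that it is $O(\e^{3/2})$ in $L^2$. By interpolation it is $O(\e)$ in $L^\infty$. The bounds for the $J$-derivatives follow by differentiating \eqref{ode}.
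\end{proof}

\subsection{The superheating field of a half-space}

\begin{Def}\label{Dhsh}
Let $\hs(\ka)$ be the supremum of those $\bar h$ for which there is a curve of profiles on $0\leq h\leq\bar h$, continuous in $H^1$, starting at $(1,0)$, along which $\sigma>0$. The curve is unique by Lemma \ref{Lcont}. We write $\sigma_\e(h)$ for the value of $\sigma$ along it, and put
$$\Sigma=\{(\e,h):\ \e\geq0,\ 0\leq h<\hs(1/\e)\}.$$
\end{Def}

\begin{Prop}\label{Phsh}
The set $\Sigma$ is relatively open in $[0,\infty)^2$, and $\sigma_\e(h)$ is lower semicontinuous on it. We have $\sigma_\e(h)\to0$ as $h\uparrow\hs(\ka)$, and
$$\hs(\infty)=h_*<\hs(\ka)\leq2+3/\ka\qquad\text{for }0<\ka<\infty .$$
\end{Prop}

\begin{proof}
For fixed $\e$, $\sigma$ is locally Lipschitz with respect to the $L^\infty$ norm of the profile. Changing $\e_0>0$ slightly multiplies the first term of \eqref{qk} by a factor close to $1$. Changing $\e_0=0$ only adds a nonnegative term. Thus $\sigma$ is lower semicontinuous, and Lemma \ref{Lcont} shows that $\Sigma$ is open.

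Let $\e=0$. If $h<h_*$, then $\sigma>0$ by \eqref{V}. If $h=h_*$, take $g=-ab/p$ and $b_3=b'/k$, and let $k\to\infty$. Then $q_k\to\int(1-3a^2)b^2$, and concentrating $b$ at $0$ gives $\sigma\leq0$. This settles the case $\ka=\infty$.

Let $\e>0$. Lemma \ref{Lprofile} gives the upper bound for $\hs$. Suppose $\sigma_\e(h_j)\geq c>0$ with $h_j\uparrow\hs$. By \eqref{sigp} and Lemma \ref{Lprofile}, a subsequence of the profiles converges in $H^1$ to a profile with $\sigma\geq c$. Lemma \ref{Lcont} then continues the curve beyond $\hs$, which is impossible. So $\sigma_\e(h)\to0$.

If $\hs\leq h_*$, then $p^2>1/3$ along the curve, and again a limit profile exists. It has values in $\mK$ by Lemma \ref{Lprofile}, so its $\sigma$ is positive. This contradicts $\sigma_\e(h)\to0$.
\end{proof}

Only two-dimensional perturbations enter \eqref{qk}. This restriction is due to Kramer \cite{Kr}, and we need it in the following form. We write points of $\R^3_+$ as $(x,t)$ with $x\in\R^2$.

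\begin{Lem}\label{Lsquire}
Let $P=(p(t),a(t)\mathbf e)$ be a profile, where $\mathbf e$ is a unit vector parallel to $\p\R^3_+$. Then, for all $u=(g,B)$ of finite energy,
$$\int_{\R^3_+}\{\e^2|\nabla g|^2+|\curl B|^2+V_Pu\cdot u\}\geq\sigma(P)\int_{\R^3_+}|u|^2 .$$
\end{Lem}

\begin{proof}
Take the Fourier transform in $x$ and fix a frequency $\xi$ with $k=|\xi|>0$. Let $B_\parallel$, $B_\perp$, $B_3$ be the components of the transform of $B$ along $\xi$, $\xi^\perp$ and the normal. The curl contributes
$$|B_\parallel'-ikB_3|^2+|B_\perp'|^2+k^2|B_\perp|^2 .$$
Write $b=\mathbf e\cdot B=B_\parallel\cos\vartheta+B_\perp\sin\vartheta$ and put $b_3=iB_3\cos\vartheta$. By the Cauchy-Schwarz inequality, $|b'-kb_3|^2$ is at most the contribution of the curl, and $|b|^2+|b_3|^2\leq|B|^2$. Also $p^2-\sigma\geq0$ by \eqref{sigp}. So it suffices to apply the definition of $\sigma$ to the real and imaginary parts of $(g,b,b_3)$.
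\end{proof}

\subsection{Estimate of $\hs(\ka)$ for large $\ka$}

\begin{Prop}\label{Plarge}
There are $\e_1>0$ and $h_1>h_*$ such that the profiles extend to a continuous family of regular profiles on $[0,\e_1]\times[0,h_1]$, with $p\geq3/4$ and $a^2\leq0.53\,p^2$. For $0<\e\leq\e_1$ we have
$$\hs(\ka)<h_1,\qquad \sigma_\e(h)<0\quad\text{for }\hs(\ka)<h\leq h_1 .$$
Moreover \eqref{expansion} holds.
\end{Prop}

\begin{proof}
{\it Step 1.} For $\e=0$ we have
$$q_0(g,b,0)=\int\{2(pg+ab)^2+(1-3a^2)b^2+b'^2\}.$$
This is coercive for $h\leq h_*$, since $1-3a^2$ is nonnegative and tends to $1$. In this range $p^2\geq2/3$ and $a^2\leq p^2/2$. Lemma \ref{Lcont} and compactness give the extension.

{\it Step 2.} We prove \eqref{expansion}, following the formal computation in \cite{Chr,TCS}. Let $h=h_*+\tau\e^{1/2}$ with $\tau\geq0$ bounded. Let $(p_0,a_0)$ be the profile with parameters $(0,h)$; it differs from $(p,a)$ by $O(\e)$. We have
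$$1-3a_0(0)^2=-9h_*\tau\e^{1/2}+O(\e),\qquad (1-3a_0^2)'(0)=\sqrt{10/3}+O(\e^{1/2}).$$
Dropping $\e^2g'^2$ and minimizing pointwise over $g$ and $b_3$, we obtain
\begin{equation}\label{reduced}
q_k\geq\int_0^\infty\Big\{\frac{p^2}{p^2+k^2}\,b'^2+\Big(1-3a_0^2+\frac{2a_0^2\e^2k^2}{2p_0^2+\e^2k^2}-C\e\Big)b^2\Big\}dt .
\end{equation}
Given a small $\delta>0$, choose $t_0>0$ small, and then $\e$ small. For $t>t_0$ the coefficient of $b^2$ exceeds a positive constant. On $[0,t_0]$ the integrand is at least
$$(1-\delta)\Big\{\frac{2b'^2}{3(1+k^2)}+\Big(\sqrt{10/3}\;t+\tfrac12\min(\e^2k^2,\delta)\Big)b^2\Big\}-(9h_*\tau\e^{1/2}+C\e)b^2 .$$
The lowest Neumann eigenvalue of $-m\,\p_t^2+\sqrt{10/3}\,t$ on $(0,t_0)$ increases with $m$. By scaling it equals $(z_0+o(1))(10m/3)^{1/3}$ as $m\to0$. Furthermore
\begin{equation}\label{airy}
\min_{k>0}\Big\{z_0\Big(\frac{20}{9k^2}\Big)^{1/3}+\frac{\e^2k^2}2\Big\}=9h_*c_*\e^{1/2},
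\end{equation}
and the minimizing $k$ is a constant multiple of $\e^{-3/4}$. Therefore, if $\tau$ stays below a fixed number less than $c_*$, then $q_k\geq c\,\e^{1/2}\int b^2$ for all $k$ and all small $\e$. Since also $q_k\geq c\int(g^2+b_3^2)-C\int b^2$, we get $\sigma>0$.

For $\tau>c_*$, take the minimizing $k$ in \eqref{airy} and put
$$b(t)=\phi(t/\e^{1/2}),\qquad g=-b/\sqrt2,\qquad b_3=b'/k,$$
with $\phi\in C_c^\infty([0,\infty))$. On the support of $b$ we have $a_0-p_0/\sqrt2=O(\e^{1/2})$. Hence
$$q_k=\int\Big\{\frac{2b'^2}{3k^2}+\Big(\sqrt{10/3}\;t+\frac{\e^2k^2}2-9h_*\tau\e^{1/2}\Big)b^2\Big\}dt+O(\e)\int b^2 .$$
If $\phi$ is close to the Airy ground state, this is negative for small $\e$. So \eqref{expansion} holds. After decreasing $\e_1$ we have $\hs<h_1$.

{\it Step 3.} Fix $0<\e\leq\e_1$ and $h>0$. The pair $(\p_hp,\p_ha)$ is the unique minimizer of $q_0(g,b,0)-2b(0)$. Replacing $(g,b)$ by $(-|g|,|b|)$ does not increase this functional, so $\p_hp\leq0\leq\p_ha$. The strong maximum principle and Hopf's lemma, applied to $(-\e^2\p_t^2+\beta)\p_hp=-2pa\,\p_ha$, give $\p_hp<0$ on $[0,\infty)$.

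Put $\rho=p^2$ and $g=p\omega$. By \eqref{ode},
$$q_k=\int\big\{\e^2\rho(\omega'^2+k^2\omega^2)+2\rho^2\omega^2+4\rho a\omega b+\rho(b^2+b_3^2)+(b'-kb_3)^2\big\}dt .$$
At $h=\hs$ we have $\sigma=0$; take a normalized minimizing sequence. We may assume $\omega\leq0\leq b$, changing the sign of $b_3$ wherever we change that of $b$. The potential is uniformly positive for large $t$. So there are $t_1,c>0$ with $\int_0^{t_1}(\omega^2+b^2+b_3^2)\geq c$ along the sequence.

Keep $(\omega,b,b_3,k)$ fixed and increase $h$. The integrand is nonincreasing in $a$. Its derivative in $\rho$ is at least
$$4\rho\omega^2+4a\omega b+b^2+b_3^2\geq c(\omega^2+b^2+b_3^2),$$
because $a^2\leq0.53\rho$. Hence for each $h\in(\hs,h_1]$ the form decreases by a fixed positive amount along the sequence. Thus $\sigma_\e(h)<0$.
\end{proof}

\section{Meissner Solutions: Existence, Uniqueness and Convergence}

\subsection{The approximate solution}
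Let $(\e,\mu M)$ range over a compact set $\Sigma_0$, contained in $\Sigma$ or in $[0,\e_1]\times[0,h_1]$. We may assume that $\Sigma_0$ is closed under decreasing the second coordinate. Constants may depend on $\Om$, $\mB$ and $\Sigma_0$. Define
\begin{equation}\label{Uhat}
\hat U=(\hat f,\hat A)=(1,0)+\chi(d)\big(P_{\e,J(y)}(d/\lam)-(1,0)\big),\qquad \hat V=V_{\hat U}.
\end{equation}
Note that $\hat A\cdot n=0$ and $\e\p_\nu\hat f=0$. By Lemma \ref{Lcont} and \eqref{ode}, the functions
\begin{equation}\label{list}
p-1,\qquad \e^2p',\qquad \ba,\qquad \ba'
\end{equation}
and all their $J$-derivatives are bounded in $\mW$. In particular $\hat U-(1,0)$ is bounded in every $X^m$.

\begin{Lem}\label{Lres}
At $U=\hat U$, the left side of \eqref{weak} minus the right side equals
$$\int_\Om\{\hat F\cdot v+\hat R\cdot\lam\curl D\},\qquad\text{where}\quad \|\hat F\|_{X^m}+\|\hat R\|_{X^m}\leq C_m\lam\quad\text{for all }m.$$
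\end{Lem}

\begin{proof}
The function $\nu\cdot\curl\hat A$ on $\p\Om$ depends only on the trace $\ba(0)$, so all its derivatives are bounded. Put
$$\hat H=\chi\,n\times\ba'-\theta\lam\chi e^{-t}\,[\nabla_TS(\nu\cdot\curl\hat A)](y).$$
On $\p\Om$ this equals $\mu\mB-\theta\nabla_TS(\nu\cdot\lam\curl\hat A)$. Integration by parts gives the stated formula with
$$\hat R=\lam\curl\hat A-\hat H,\qquad \hat F=\Phi(\hat U)+(-\e^2\lam^2\Delta\hat f,\ \lam\curl\hat H).$$
In the collar $\lam\nabla=n\p_t+\lam\nabla_T$. Where $\chi=1$, the leading terms cancel by \eqref{ode} and the identity $n\times(n\times\ba'')=-\ba''$. Each remaining term is $\lam$ times a bounded smooth coefficient times $e^{-t}$ or a $J$-derivative of one of the functions \eqref{list}. The additional terms arising where $\chi\neq1$ are exponentially small in $X^m$.
\end{proof}

\begin{Lem}\label{Lgap}
Put $\underline\sigma=\min_{y\in\p\Om}\sigma_\e(\mu|\mB(y)|)$. Then $\Lambda(\hat U)\geq\underline\sigma-C\lam^{2/3}$. For fixed $\e$ and $\mu$, $\Lambda(\hat U)\to\underline\sigma$ as $\lam\to0$.
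\end{Lem}

\begin{proof}
For the lower bound we discard $\mN\geq0$ and use the IMS localization formula. Take $\sum\eta_j^2=1$ with supports of diameter $O(r)$ and $\sum|\nabla\eta_j|^2\leq Cr^{-2}$, where $r=\lam^{2/3}$. Since
$$\sum_j|\curl(\eta_jB)|^2=|\curl B|^2+\sum_j|\nabla\eta_j\times B|^2,$$
and similarly for $\nabla g$, localization costs $C\lam^2r^{-2}\|u\|_{L^2}^2$. On a patch contained in $\{d>r\}$, the matrix $\hat V$ is exponentially close to ${\rm diag}(2,1,1,1)$, and $\underline\sigma\leq1$. On any other patch, flatten the boundary by normal coordinates, pull back $B$ as a one-form, and freeze $J$. The metric and the potential change by $O(r)$. The derivative terms are bounded by the form plus $C\|\eta_ju\|_{L^2}^2$. So Lemma \ref{Lsquire} gives the lower bound.

For the upper bound, let $\underline\sigma$ be attained at $y_0$. Use normal coordinates $(x_1,x_2,d)$ centred at $y_0$, with $x_1$ along $J(y_0)$. Take $k$ and $(g,b,b_3)$ almost minimizing in \eqref{qk}, let $r=\lam^{1/3}$, and fix $\eta\in C_c^\infty(\R^2)$. Consider
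$$u=\eta(x/r)\Big(g(t)\cos\frac{kx_1}\lam;\ \ b(t)\cos\frac{kx_1}\lam,\ 0,\ b_3(t)\sin\frac{kx_1}\lam\Big),$$
where the last three entries are components of a one-form. The local terms of the Rayleigh quotient converge to $q_k(g,b,b_3)$. On $\p\Om$ we have $\nu\cdot\curl B=O(1/r)$, supported in a set of area $O(r^2)$. Hence $\lam^2\mN(B,B)=O(\lam^2)$, which is negligible compared with $\|u\|_{L^2}^2\asymp r^2\lam$.
\end{proof}

\subsection{Existence}

\begin{Lem}\label{Llin}
Let $\Sigma_0\subset\Sigma$ and let $\lam$ be small. The solution of
$$Q_{\hat V}(u,v)=\int_\Om\{F\cdot v+R\cdot\lam\curl D\},\qquad v\in\mE,$$
satisfies $\|u\|_{X^5}+\|\lam\curl B\|_{Y^5}\leq C\mathcal R$, where $\mathcal R=\|F\|_{X^5}+\|R\|_{X^5}$.
\end{Lem}

\begin{proof}
{\it Step 1.} By Proposition \ref{Phsh} and Lemma \ref{Lgap}, $Q_{\hat V}$ is uniformly coercive. Lemma \ref{Ltang} with $m=5$ and $m=6$ gives
\begin{equation}\label{step1}
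[u]_5+\|\e\lam\nabla g\|_{Y^5}+\|\lam\curl B\|_{Y^5}\leq C\mathcal R .
\end{equation}
By Lemma \ref{Lspaces}(iii), it remains to bound $\chi_1B_n$ and $\chi_1g$ in $X^5$.

{\it Step 2.} Write $F=(F_1,F_2)$. Testing with gradients shows that $W=\hat f^2B+2\hat fg\hat A-F_2$ is divergence-free. Also $[W]_5\leq C\mathcal R$, so $\|\chi_1W_n\|_{X^5}\leq C\mathcal R$. Since $\hat A\cdot n=0$, we have $B_n=\hat f^{-2}(W_n+F_2\cdot n)$. Hence $\|B\|_{X^5}\leq C\mathcal R$.

{\it Step 3.} With $\hat\beta=3\hat f^2+|\hat A|^2-1$ we have
$$-\e^2\lam^2\Delta g+\hat\beta g=\tilde F:=F_1-2\hat f\hat A\cdot B,\qquad \e\p_\nu g=0,\qquad \|\tilde F\|_{X^5}\leq C\mathcal R .$$
For $\e=0$ and $h<h_*$ we have $3p^2-1>1$. By compactness there is $\e_2>0$ such that $\hat\beta\geq1/2$ whenever $\e\leq\e_2$. If $\e\geq\e_2$, then \eqref{step1} already bounds $g$ in $X^5$. If $\e=0$, then $g=\tilde F/\hat\beta$ and Lemma \ref{Lspaces}(ii) applies.

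Let $0<\e<\e_2$, and put $\mathsf D=\lam\chi_1\p_n$. By the Neumann condition $w=\mathsf Dg$ lies in $H^1_0(\Om)$, and
$$-\e^2\lam^2\Delta w+\hat\beta w=\mathsf D\tilde F-(\mathsf D\hat\beta)g-\e^2\lam^2[\Delta,\mathsf D]g .$$
Here $[\Delta,\mathsf D]g=\lam\{\dv(m_1\nabla g)+m_2\cdot\nabla g\}$, with fixed smooth coefficients $m_1,m_2$. The scalar case of Lemma \ref{Ltang} and \eqref{step1} give
$$\|w\|_{Y^5}\leq C\mathcal R+C\|(\mathsf D\hat\beta)g\|_{Y^5}.$$
Every $Z^I\mathsf D\hat\beta$ is bounded in $L^2_tL^\infty_y$ and supported in $\{d<d_0\}$. By Lemma \ref{Lspaces}(i), the last term is at most $C\|g\|_{Y^5}^{1/2}\|g\|_{X^5}^{1/2}$. Therefore $\|g\|_{X^5}\leq C\mathcal R+C\mathcal R^{1/2}\|g\|_{X^5}^{1/2}$. The left side is finite by \eqref{step1}, and the lemma follows.
\end{proof}

\begin{Thm}[Existence]\label{Texist}
Let $\theta\in\{0,1\}$, assume $(B_\theta)$, and let $\Sigma_0\subset\Sigma$ be compact. There are $\lam_0,c,C>0$ such that, for $0<\lam\leq\lam_0$ and $(1/\ka,\mu M)\in\Sigma_0$, problem $(M_\theta)$ has a Meissner solution $U=(f,A)$ with the following properties.
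\begin{itemize}
\item[(i)] $\|U-\hat U\|_{L^\infty}+\|U-\hat U\|_{X^5}+\|\lam\curl(A-\hat A)\|_{Y^5}\leq C\lam$.
\item[(ii)] $\Lambda(U)\geq c$, and $U$ is the only solution with $\|U-\hat U\|_{L^\infty}\leq c$. It depends continuously on $\mu$ in $C(\overline\Om)$, and equals $(1,0)$ for $\mu=0$.
\item[(iii)] For fixed $\ka$ and $\mu$, $\ \lim_{\lam\to0}\Lambda(U)=\min_{y\in\p\Om}\sigma_{1/\ka}(\mu|\mB(y)|)$.
\end{itemize}
\end{Thm}

\begin{proof}
Put $U=\hat U+u$ and $\Psi(u)=\Phi(\hat U+u)-\Phi(\hat U)-\hat Vu$. By Lemma \ref{Lres}, \eqref{weak} is the problem of Lemma \ref{Llin} with $F=-\hat F-\Psi(u)$ and $R=-\hat R$. The map $\Psi$ is a polynomial without constant or linear term. By Lemma \ref{Lspaces}(ii), on the unit ball of $X^5$,
$$\|\Psi(u)-\Psi(u')\|_{X^5}\leq C(\|u\|_{X^5}+\|u'\|_{X^5})\|u-u'\|_{X^5}.$$
So for small $\lam$ we obtain a contraction on a ball of radius $C\lam$ in $X^5$, and it depends continuously on $\mu$. Its fixed point satisfies (i), and $f>0$ by \eqref{sigp}. Since $|\Lambda(U)-\Lambda(\hat U)|\leq C\lam$, the other assertions follow from Lemma \ref{Lgap} and \eqref{diff}.
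\end{proof}

\subsection{Convergence}

\begin{Thm}[Convergence]\label{Trate}
Let $\theta\in\{0,1\}$, assume $(B_\theta)$, and let $0<\mu M<\sqrt{5/18}$ and $\ka_0>0$. There are $\lam_0,c,C>0$ and $\ka_2<\infty$, depending only on $\Om$, $\mu\mB$ and $\ka_0$, such that for all $0<\lam\leq\lam_0$ the following hold.
\begin{itemize}
\item[(i)] For every $\ka\in[\ka_0,\infty]$, problem $(M_\theta)$ has exactly one Meissner solution $U_\ka=(f_\ka,A_\ka)$ with values in $\mK$. It is strictly stable.
\item[(ii)] For $\ka\geq\ka_0$,
$$\|U_\ka-U_\infty\|_{L^\infty(\Om)}\leq C\ka^{-1},\qquad \|\lam\curl(A_\ka-A_\infty)\|_{L^\infty(\Om)}\leq C\ka^{-3/2}.$$
\item[(iii)] For $\ka\geq\ka_2$, $\ \|U_\ka-U_\infty\|_{L^\infty(\Om)}\geq c\,\ka^{-1}$.
\end{itemize}
\end{Thm}

\begin{proof}
By Proposition \ref{Phsh}, the set $\Sigma_0=[0,1/\ka_0]\times[0,\mu M]$ lies in $\Sigma$. By Lemma \ref{Lprofile}, the corresponding profiles take their values in a compact convex subset of $\mK$ containing $(1,0)$. So does $\hat U$. Theorem \ref{Texist} now gives (i), with all $U_\ka$ taking values in a fixed compact convex subset of $\mK$.

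{\it Step 1. The gradient of $f_\infty$.} In this step $\e=0$ and we omit the subscript. Let $H=\lam\curl A$, and let $\hat H$ be as in Lemma \ref{Lres}. Then $H-\hat H=O(\lam)$ in $Y^5$. The fields
$$\lam\curl(H-\hat H)=\hat f^2\hat A-f^2A-\hat F_2,\qquad \lam\dv(H-\hat H)=-\lam\dv\hat H$$
are $O(\lam)$ in $Y^4$; for the second one, note that $\hat H\cdot n=0$. By Lemma \ref{Lspaces}(iii), $H-\hat H=O(\lam)$ in $X^4$.

From \eqref{normal} and $\dv(f^2A)=0$ we deduce that, in the collar,
$$\p_tA_T=\p_t\hat A+O(\lam),\qquad \p_t(f^2A_n)=O(\lam),\qquad A_n=O(\lam).$$
Here and below, $O(\lam)$ refers to the $X^4$ norm after multiplication by $\chi_1$. Differentiating $f^2=1-|A_T|^2-A_n^2$ gives
$$(f-2A_n^2/f)\,\p_tf=-A_T\cdot\p_tA_T-f^{-2}A_n\,\p_t(f^2A_n).$$
Since $\lam Z_jf=O(\lam)$ in $X^4$, we conclude that
\begin{equation}\label{gradf}
\p_tf_\infty=-\hat f^{-1}\hat A\cdot\p_t\hat A+O(\lam),\qquad \|\lam\nabla f_\infty\|_{X^4}\leq C .
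\end{equation}

{\it Step 2. Proof of {\rm(ii)}.} Let $u=(g,B)=U_\ka-U_\infty$ and $\overline V=\int_0^1V_{U_\infty+\tau u}\,d\tau$. This matrix is uniformly positive definite, and $Z^I\overline V$ is continuous and bounded for $|I|\leq3$. Subtracting the equations gives
$$Q_{\overline V}(u,v)=-\e^2\lam^2\int_\Om\nabla f_\infty\cdot\nabla\zeta .$$
We split off a layer of width $\e\lam$, in the spirit of the boundary corrector of \cite{BCM}. Put $\mathbf w=\lam\nabla f_\infty$ and $\omega=\chi e^{-t/\e}$. As $1-\omega$ vanishes on $\p\Om$, the right side equals $\int_\Om\{F_1\zeta+G\cdot\e\lam\nabla\zeta\}$, where
$$G=-\e\omega\mathbf w,\qquad F_1=\e^2\lam\dv((1-\omega)\mathbf w).$$
By \eqref{gradf}, Lemma \ref{Lspaces}(i) and $\int_0^\infty e^{-2t/\e}dt=\e/2$, both are $O(\e^{3/2})$ in $Y^3$. Lemma \ref{Ltang} yields
$$\|u\|_{Y^3}+\|\lam\curl B\|_{Y^3}\leq C\e^{3/2},\qquad \|\lam\nabla g\|_{Y^3}\leq C\e^{1/2}.$$
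Both solutions satisfy $\dv A=-2f^{-1}A\cdot\nabla f$. Subtracting, and using \eqref{gradf}, we get $\|\lam\dv B\|_{Y^2}\leq C\e^{1/2}$. Hence $\|u\|_{X^2}\leq C\e^{1/2}$ by Lemma \ref{Lspaces}(iii). Then Lemma \ref{Lspaces}(i) gives $\|u\|_{L^\infty}\leq C\e$.

The field $\lam\curl B$ is divergence-free, and $\lam^2\curl^2B=f_\infty^2A_\infty-f_\ka^2A_\ka$ is $O(\e^{3/2})$ in $Y^2$. So $\lam\curl B$ is $O(\e^{3/2})$ in $X^2$, and therefore in $L^\infty$.

{\it Step 3. Proof of {\rm(iii)}.} Work on the normal segment from a point where $|\mB|=M$. By \eqref{gradf}, after decreasing $\lam_0$, we have $\p_tf_\infty\geq c>0$ for $0\leq t\leq1$. Let $\Theta=\|u\|_{L^\infty}$. Since $f_\infty^2+|A_\infty|^2=1$, \eqref{sys} gives $|\e^2\lam^2\Delta f_\ka|\leq C\Theta$. The second tangential derivatives of $f_\ka$ are bounded, by Theorem \ref{Texist}(i). Hence
$$|\p_t^2f_\ka+\lam(\Delta d)\,\p_tf_\ka|\leq C(\Theta\e^{-2}+1),\qquad \p_tf_\ka|_{t=0}=0 .$$
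Thus, for $\e\leq1$, $f_\ka$ changes by at most $C(\Theta+\e^2)$ between $t=0$ and $t=\e$. On the same interval $f_\infty$ changes by at least $c\e$. It follows that $c\e\leq C(\Theta+\e^2)$, which proves (iii).
\end{proof}

\section{The Superheating Field}

\subsection{A Liouville theorem}
Fix $0<\e\leq\e_1$; constants may now depend on $\e$. We consider \eqref{weak} in $\R^3_+$ with $\lam=1$, constant tangential $J$, and test fields in $C_c^\infty(\overline{\R^3_+})$. The form $\mN$ is replaced by $\mN_0(A,D)=\int_{\R^2}A_T\cdot\mathsf N_0D_T$, where $\mathsf N_0$ has symbol $\xi^\perp\otimes\xi^\perp/|\xi|$. We call this the \emph{flat problem}. Stability means nonnegativity of the corresponding second variation on $C_c^\infty(\overline{\R^3_+})$, and hence on $H^1$.

For $A$ bounded in $C^{1,\alpha}$ we have $\mathsf N_0A_T(x)={\rm p.v.}\int K(x-y)(A_T(y)-A_T(x))\,dy$, with $K$ even and homogeneous of degree $-3$. So $\mathsf N_0A_T$ is bounded, constants are annihilated, and \eqref{comm} holds for $\mN_0$.

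\begin{Prop}\label{Pliou}
There is $\delta\in(0,1/4)$ with the following property. Let $|J|\leq h_1$, and let $U$ be a stable solution of the flat problem with $A_3=0$ on $\p\R^3_+$. Suppose that $U$ is bounded in $C^{1,\alpha}(\overline{\R^3_+})$, and that $U-(1,0)$ and $\nabla U$ are $O(e^{-\gamma t})$ for some $\gamma>0$. If $\|U-P_{\e,J}\|_{L^\infty}\leq\delta$, then $U=P_{\e,J}$.
\end{Prop}

\begin{proof}
We compare two tangential translates $U_\pm$ of $U$. As in the uniqueness argument of Brezis and Oswald \cite{BO}, we use the ratio of the two moduli.

{\it Step 1. Equations for the difference.} Write
$$f_\pm=\sqrt\rho\,e^{\pm s},\qquad A_\pm=\bar A\pm E .$$
For small $\delta$, Proposition \ref{Plarge} gives $\rho\geq1/4$, $|s|\leq C\delta$ and $|\bar A|^2\leq0.54\rho$. Subtracting the equations for $\log f_\pm$, and those for $A_\pm$, we find
\begin{gather}
\int\big\{\e^2\rho\nabla s\cdot\nabla\zeta+(\rho^2\sinh2s+2\rho\bar A\cdot E)\zeta\big\}=0,\label{eqs}\\
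\int\big\{\curl E\cdot\curl D+\rho(E\cosh2s+\bar A\sinh2s)\cdot D\big\}+\theta\mN_0(E,D)=0.\label{eqE}
\end{gather}
Also $\dv E=-E\cdot\nabla\log\rho-2\bar A\cdot\nabla s$.

For $L\geq1$ let $\eta(x)=(1+|x|^2/L^2)^{-3/4}$. Then $\int_{\R^2}\eta^2=CL^2$, and
\begin{equation}\label{eta}
|\nabla\eta|\leq\frac CL\eta,\qquad \int_{\R^2}\frac{(\eta(x)-\eta(y))^2}{|x-y|^3}\,dy\leq\frac CL\eta(x)^2 .
\end{equation}
To see the second inequality, scale to $L=1$ and split the integral at $|x-y|=(1+|x|)/2$. The quantity
$$\mathcal I=\int_{\R^3_+}\eta^2(s^2+|\nabla s|^2+|E|^2+|\nabla E|^2)$$
is finite, and the test functions used below are admissible by approximation. By \eqref{eta} and the trace inequality, every term containing $\nabla\eta$, and the commutator \eqref{comm} for $E$, is bounded by $C\mathcal I/L$.

Test \eqref{eqE} with $\eta^2E$ and \eqref{eqs} with $\eta^2s$. Since $\mN_0(\eta E,\eta E)\geq0$,
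\begin{gather*}
\int\eta^2(|\curl E|^2+|E|^2)\leq C\int\eta^2|\bar A|^2s^2+C\mathcal I/L,\\
\int\eta^2(|\nabla s|^2+s^2)\leq C\int\eta^2|E|^2+C\mathcal I/L .
\end{gather*}
As $E_3=0$ on the flat boundary, $\|\nabla(\eta E)\|_{L^2}^2=\|\curl(\eta E)\|_{L^2}^2+\|\dv(\eta E)\|_{L^2}^2$. Hence, for large $L$,
\begin{equation}\label{Ibound}
\mathcal I\leq C\int\eta^2e^{-2\gamma t}s^2 .
\end{equation}

{\it Step 2. A quartic inequality.} By the equation for $f_\pm$, the second variation at $U_\pm$ in the direction $(f_\pm\omega,B)$ equals
$$\int\big\{\e^2f_\pm^2|\nabla\omega|^2+2f_\pm^4\omega^2+4f_\pm^2\omega A_\pm\cdot B+f_\pm^2|B|^2+|\curl B|^2\big\}+\theta\mN_0(B,B).$$
It is nonnegative. We choose
$$\omega=\eta(s\mp3s^2),\qquad B=\eta E,$$
and average over the two signs. Up to $C\mathcal I/L$ and terms of order six, the result is $\theta\mN_0(E,\eta^2E)$ plus the integral of $\eta^2$ times
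\begin{multline*}
\e^2\rho(1+14s^2)|\nabla s|^2+\rho^2(2s^2-14s^4)+\rho(4s-16s^3)\bar A\cdot E\\
-4\rho s^2|E|^2+\rho|E|^2\cosh2s+|\curl E|^2 .
\end{multline*}
Here ``of order six'' means bounded by $Cs^2(s^2|\nabla s|^2+s^4+s^2|E|^2)$.

Now subtract \eqref{eqE} with $D=\eta^2E$, and \eqref{eqs} with $\zeta=\eta^2(s+5s^3)$. To the same accuracy, these contribute $\theta\mN_0(E,\eta^2E)$ and the integrands
\begin{gather*}
|\curl E|^2+\rho|E|^2\cosh2s+\rho(2s+\tfrac43s^3)\bar A\cdot E,\\
\e^2\rho(1+15s^2)|\nabla s|^2+\rho^2(2s^2+\tfrac{34}3s^4)+\rho(2s+10s^3)\bar A\cdot E .
\end{gather*}
All quadratic terms cancel, and we are left with
\begin{multline*}
\int\eta^2\rho s^2\Big\{\e^2|\nabla s|^2+\tfrac{76}3\rho s^2+\tfrac{82}3s\bar A\cdot E+4|E|^2\Big\}\\
\leq C\delta^2\int\eta^2s^2(|\nabla s|^2+s^2+|E|^2)+C\mathcal I/L .
\end{multline*}
The expression in braces is uniformly positive definite, because $(41/3)^2\cdot0.54<4\cdot76/3$. The constant in front of $\delta^2$ depends only on the uniform bounds for $\rho$ and $\bar A$. So we can fix $\delta$, independently of $U$, such that \eqref{Ibound} gives
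\begin{equation}\label{quartic}
\int\eta^2s^4\leq\frac CL\int\eta^2e^{-2\gamma t}s^2 .
\end{equation}

{\it Step 3. Conclusion.} By the Cauchy-Schwarz inequality, the right side of \eqref{quartic} is at most $C(\int\eta^2s^4)^{1/2}$. Letting $L\to\infty$ shows that $s\in L^4(\R^3_+)$. Next split the right side at $|x|=L_0$. It is at most
$$CL_0^2/L+C\|s\|^2_{L^4(\{|x|>L_0\})}.$$
Letting $L\to\infty$ and then $L_0\to\infty$ gives $s=0$. By \eqref{Ibound}, $E=0$.

Thus $U$ depends only on $t$. Then $A_3=0$ and $\mathsf N_0A_T=0$, so $U$ is a profile. By the uniqueness in Lemma \ref{Lcont}, $U=P_{\e,J}$ if $\delta$ is small. This choice of $\delta$ is uniform for $|J|\leq h_1$.
\end{proof}

\subsection{Estimates for stable solutions}

\begin{Lem}\label{Lblow}
Fix $0<\e\leq\e_1$ and let $\delta$ be as in Proposition \ref{Pliou}. Let $\lam_j\to0$ and $\mu_jM\leq h_1$. If $U_j$ are stable Meissner solutions with $\|U_j-\hat U_j\|_{L^\infty}\leq\delta$, then $\|U_j-\hat U_j\|_{L^\infty}\to0$.
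\end{Lem}

\begin{proof}
Dilate $\Om$ by $1/\lam_j$, so that $\lam=1$ and the boundaries are uniformly smooth. We drop the index $j$.

{\it Step 1. Local bounds.} The solutions are bounded and $f\geq1/2$. By the Neumann problem, $f$ is bounded in $C^{1,\alpha}$. Testing \eqref{weak} with $(0,\eta^2A)$ gives
\begin{multline}\label{cacc}
\int\{|\curl(\eta A)|^2+\eta^2f^2|A|^2\}+\theta\mN(\eta A,\eta A)\\
=\int|\nabla\eta\times A|^2+\int_{\p\Om}\eta^2J\cdot A+\theta\{\mN(\eta A,\eta A)-\mN(A,\eta^2A)\}.
\end{multline}
Let $\eta$ be a cut-off at unit scale. By \eqref{comm} the right side is bounded. So $H=\curl A$ is bounded in $L^2$ on the intersection of $\Om$ with any unit ball.

If $\theta=1$, this also holds outside $\Om$. Indeed, split $\nabla\psi$ into the parts generated by $\eta A$ and $(1-\eta)A$, where $\eta=1$ on the concentric ball of radius $2$. The first part has energy $\mN(\eta A,\eta A)$. The second is bounded on the unit ball, by an integration by parts on $\p\Om$ and the bound for $\nabla_x\nabla_yN$.

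For $\theta=1$ we have $\dv H=0$ and $\curl H=-f^2A\,\mathbf 1_\Om$ in $\R^3$. For $\theta=0$ these equations hold in $\Om$, with $H_T=\mu\mB$. In either case the local $W^{1,q}$ estimates for the div-curl system bound $H$ in $C^\alpha$ on $\overline\Om$. Since $\dv A=-2f^{-1}A\cdot\nabla f$ and $\nu\cdot A=0$, the local Schauder estimates bound $A$ in $C^{1,\alpha}$. (These are the localized forms of the inequalities recalled in \cite[Lemmas 2.1 and 2.2]{P}.)

{\it Step 2. Decay.} For $x_0\in\Om$ take $\eta=(e^{-|x-x_0|/4}-e^{-d(x_0)/4})_+$ in \eqref{cacc}. The boundary terms vanish, and $f^2\geq1/4$ gives
$$\int\eta^2|A|^2\leq C\,d(x_0)^3e^{-d(x_0)/2}.$$
By Step 1, $A$ decays exponentially in $d$. So does $1-f$, by comparison in $-\e^2\Delta(1-f)+f(1+f)(1-f)=f|A|^2$. By interpolation $\nabla U$ decays exponentially as well. All these bounds are uniform in $j$.

{\it Step 3. The limit.} Suppose that $|U_j-\hat U_j|(x_j)\geq c>0$ along a subsequence. By Step 2, $x_j$ stays within a bounded distance of the boundary. Use normal coordinates centred at the nearest boundary point. Along a further subsequence $U_j\to U$ in $C^1_{\rm loc}(\overline{\R^3_+})$, and $\hat U_j\to P_{\e,J}$ for some $J$ with $|J|\leq h_1$. Moreover $0<\|U-P_{\e,J}\|_{L^\infty}\leq\delta$.

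Apply the dilated operators defining $\mN$ to a fixed compactly supported smooth field $D$. The results converge locally uniformly to $\mathsf N_0D_T$, since the dilated symbols converge to the principal symbol. They are also uniformly $O(|x|^{-3})$ away from the support of $D$. Hence the equation and the stability inequality pass to the limit. So $U$ is a stable solution of the flat problem, which contradicts Proposition \ref{Pliou}.
\end{proof}

\subsection{Limit of the superheating field}

\begin{Def}
The superheating field $\ms(\lam,\ka)$ of $(M_\theta)$ is the supremum of those $\bar\mu$ for which there is a curve of stable Meissner solutions on $0\leq\mu\leq\bar\mu$, continuous in $C(\overline\Om)$ and starting at $(1,0)$.
\end{Def}

\begin{Thm}\label{Tsh}
Let $\theta\in\{0,1\}$, assume $(B_\theta)$, and put $\ka_1=1/\e_1$.
\begin{itemize}
\item[(i)] For every $\ka\in(0,\infty]$,
$$\liminf_{\lam\to0}\ms(\lam,\ka)\geq\frac{\hs(\ka)}M,\qquad \lim_{\mu\uparrow\hs(\ka)/M}\ \lim_{\lam\to0}\Lambda(U_{\lam,\mu})=0,$$
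where $U_{\lam,\mu}$ is the solution on the branch issuing from $(1,0)$.
\item[(ii)] For every $\ka\in[\ka_1,\infty)$,
$$\lim_{\lam\to0}\ms(\lam,\ka)=\frac{\hs(\ka)}M .$$
As $\ka\to\infty$, this limit equals $M^{-1}\big(\sqrt{5/18}+c_*\ka^{-1/2}+o(\ka^{-1/2})\big)$.
\end{itemize}
\end{Thm}

\begin{proof}
Apply Theorem \ref{Texist} with $\Sigma_0=\{\e\}\times[0,h]$ and $h<\hs(\ka)$. It gives a curve of strictly stable solutions on $[0,h/M]$. By local uniqueness, every continuous curve of solutions starting at $(1,0)$ coincides with it there. So (i) follows from Theorem \ref{Texist}(iii) and Proposition \ref{Phsh}.

For (ii), fix $\bar\mu$ with $\hs(\ka)<\bar\mu M\leq h_1$. Suppose that there are curves $U_{j,\mu}$ of stable solutions on $[0,\bar\mu]$, for some sequence $\lam_j\to0$. The functions
$$\mu\mapsto\|U_{j,\mu}-\hat U_{j,\mu}\|_{L^\infty}$$
are continuous and vanish at $0$. By Lemma \ref{Lblow}, for large $j$ they cannot take the value $\delta$. Hence they stay below $\delta$, and the same lemma gives $\|U_{j,\bar\mu}-\hat U_{j,\bar\mu}\|_{L^\infty}\to0$. By Lemma \ref{Lgap} and Proposition \ref{Plarge},
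$$\limsup_{j\to\infty}\Lambda(U_{j,\bar\mu})\leq\sigma_\e(\bar\mu M)<0,$$
which contradicts stability. So $\limsup_{\lam\to0}\ms\leq\bar\mu$. Let $\bar\mu\downarrow\hs(\ka)/M$. The last assertion is \eqref{expansion}.
\end{proof}

For example, a ball in a uniform field with $|\mH^e|=1$ has $M=3/2$. For $\ka_1\leq\ka<\infty$ its superheating field therefore tends to $\frac23\hs(\ka)$.

\begin{Rem}\label{Ropen}
Part (i) shows that, for every $\ka$, the branch cannot have a spectral gap bounded below uniformly in $\lam$ on any interval larger than the one in Theorem \ref{Texist}. We expect part (ii) to hold for all $\ka$, but we have not proved this. The quartic inequality in Proposition \ref{Pliou} needs $a^2/p^2$ to be only slightly larger than its limiting value $1/2$, and this forces $\ka_1$ to be large. Part (ii) concerns the branch connected to zero field, and makes no claim about stable solutions on other branches.
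\end{Rem}

\begin{thebibliography}{99}

\bibitem{BaP} P. W. Bates and X.-B. Pan, \emph{Nucleation of instability of the Meissner state of 3-dimensional superconductors}, Comm. Math. Phys. \textbf{276} (2007), 571--610.

\bibitem{BH} C. Bolley and B. Helffer, \emph{Proof of the De Gennes formula for the superheating field in the weak $\kappa$ limit}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{14} (1997), 597--613.

\bibitem{BCM} A. Bonnet, S. J. Chapman and R. Monneau, \emph{Convergence of Meissner minimizers of the Ginzburg-Landau energy of superconductivity as $\kappa\to+\infty$}, SIAM J. Math. Anal. \textbf{31} (2000), 1374--1395.

\bibitem{BO} H. Brezis and L. Oswald, \emph{Remarks on sublinear elliptic equations}, Nonlinear Anal. \textbf{10} (1986), 55--64.

\bibitem{C} S. J. Chapman, \emph{Superheating field of type II superconductors}, SIAM J. Appl. Math. \textbf{55} (1995), 1233--1258.

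\bibitem{Chr} P. V. Christiansen, Solid State Commun. \textbf{7} (1969), 727.

\bibitem{ERW} C. L. Epstein, M. Rachh and Y. Wang, \emph{Type-I superconductors in the limit as the London penetration depth goes to 0}, arXiv:2502.18809.

\bibitem{Ga} V. P. Galaiko, Sov. Phys. JETP \textbf{23} (1966), 475.

\bibitem{Kr} L. Kramer, \emph{Stability limits of the Meissner state and the mechanism of spontaneous vortex nucleation in superconductors}, Phys. Rev. \textbf{170} (1968), 475--480.

\bibitem{LiP} G. Lieberman and X.-B. Pan, \emph{On a quasilinear system arising in the theory of superconductivity}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{141} (2011), 397--407.

\bibitem{Mon} R. Monneau, \emph{Quasilinear elliptic system arising in a three-dimensional type II superconductor for infinite $\kappa$}, Nonlinear Anal. \textbf{52} (2003), 917--930.

\bibitem{P} X.-B. Pan, \emph{Meissner states of type II superconductors}, J. Elliptic Parabol. Equ. \textbf{4} (2018), 441--523; arXiv:1811.09929.

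\bibitem{R1} C. Rom\'an, \emph{On the first critical field in the three dimensional Ginzburg-Landau model of superconductivity}, Comm. Math. Phys. \textbf{367} (2019), 317--349.

\bibitem{R2} C. Rom\'an, \emph{Metastability of the Meissner state in the three-dimensional Ginzburg-Landau model with pinning}, arXiv:2611.00398.

\bibitem{S} S. Serfaty, \emph{Stable configurations in superconductivity: uniqueness, multiplicity, and vortex-nucleation}, Arch. Ration. Mech. Anal. \textbf{149} (1999), 329--365.

\bibitem{T} M. E. Taylor, \emph{Partial Differential Equations II}, 2nd ed., Springer, 2011.

\bibitem{TCS} M. K. Transtrum, G. Catelani and J. P. Sethna, \emph{Superheating field of superconductors within Ginzburg-Landau theory}, Phys. Rev. B \textbf{83} (2011), 094505.

\bibitem{X} X. Xiang, \emph{On the shape of Meissner solutions to a limiting form of Ginzburg-Landau systems}, Arch. Ration. Mech. Anal. \textbf{222} (2016), 1601--1640.

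\end{thebibliography}

\end{document}
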